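\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\DA}{\mathbb D^A}
\newcommand{\DB}{\mathbb D^B}
\newcommand{\Aa}{\mathscr A}
\newcommand{\Ba}{\mathscr B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\m}{\mathfrak m}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fD}{\widetilde{\mathfrak D}}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
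\DeclareMathOperator{\sdim}{sdim}

\title{Curves, Descent, and the Type B Zigzag Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heng and Nge associate complexes over a real zigzag algebra to curves in a
punctured disc. Their main theorem says that this assignment is equivariant for
the type $B$ Artin group, and that extension of scalars corresponds to lifting
curves to the branched double cover. We give a short proof from the same type
$A$ results of Khovanov--Seidel. A single change of basis compares the two
complexes, and an orientation of the curve determines the $\Z/2$-grading. We
also recover faithfulness and the formula for trigraded intersection numbers.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov and Seidel \cite{KS} attach to each bigraded arc in a marked disc a
complex of projective modules over a type $A$ zigzag algebra. They prove that
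this assignment $L_A$ turns the action of braids by mapping classes into an
action by tensor functors. Gadbled--Thiel--Wagner \cite{GTW} obtained a version
for the type $B$ Artin group $\cA(B_n)$, regarded as an extended affine braid
group. Heng and Nge \cite{HN} then found a non-simply-laced version. They define
a real algebra $\Ba_n$ graded by $\Z\times\Z/2$, and a complex $L_B(\check c)$
over it for each trigraded arc $\check c$ in the quotient $\DB$ of a
$2n$-punctured disc $\DA$ by a half-turn.

Their main theorem \cite[Theorems 1.3 and 5.1]{HN} compares types $A$ and $B$.
Let $\cK_B$ and $\cK_A$ be the bounded homotopy categories of finitely generated
projective modules, bigraded over $\Ba_n$ and graded over the complex zigzag
algebra $\Aa_{2n-1}$ respectively. Let $\m$ send a curve in $\DB$ to its
preimage in $\DA$.

\begin{theorem}[Proposition \ref{algebras}, Theorems \ref{action} and \ref{main}]
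\label{intro1}
Let $n\ge2$. The group $\cA(B_n)$ acts weakly on $\cK_B$, and
$\C\otimes_\R\Ba_n\cong\Aa_{2n-1}$ as $\Z$-graded algebras. The square
\begin{equation}\label{square}
\begin{tikzcd}[column sep=huge]
\left\{\substack{\text{trigraded admissible curves}\\
  \text{in $\DB$, up to isotopy}}\right\}
  \ar[r,"\m"]\ar[d,"L_B"'] &
\left\{\substack{\text{bigraded admissible multicurves}\\
  \text{in $\DA$, up to isotopy}}\right\}\ar[d,"L_A"]\\
\cK_B\ar[r,"\Aa_{2n-1}\otimes_{\Ba_n}-"] & \cK_A
\end{tikzcd}
\end{equation}
commutes up to isomorphism, and each of its sides is $\cA(B_n)$-equivariant.
\end{theorem}

The only earlier proof we know is that of \cite{HN}, which also appears in the
thesis \cite{Nge}. There, commutativity is an induction over the $1$-strings of
a curve, meaning its pieces near the branch point, with separate chain
isomorphisms for six families of strings. A second analysis of strings fixes the
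$\Z/2$-grading, and the braid relations are computed separately. Our proof needs
no classification of strings. It has three steps.
\begin{enumerate}
\item One change of basis, given by the same formula along the whole curve,
turns $\C\otimes_\R L_B(\check c)$ into $L_A(\m\check c)$ up to a nonzero scalar
on each entry of the differential. An arc contains no cycle, so these scalars
can be removed.
\item A complex with endomorphism ring $\R$ is determined by its
complexification up to a shift of the $\Z/2$-grading. Up to that shift, both the
braid relations and the equivariance of $L_B$ therefore descend from type $A$.
\item A signed Euler characteristic detects the shift. For an arc ending at the
branch point, it records whether the grading orients the arc towards that point
or away from it. Mapping classes preserve this alternative.
\end{enumerate}
The same tools give the remaining assertions of \cite[Theorems 1.1 and 1.2]{HN}.

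\begin{theorem}[Theorems \ref{faithful} and \ref{intersection}]\label{intro2}
The action of $\cA(B_n)$ on $\cK_B$ is faithful. For trigraded admissible curves
$\check c_0,\check c_1$, the Poincar\'e polynomial of the morphisms from
$L_B(\check c_0)$ to $L_B(\check c_1)$ is their trigraded intersection number.
\end{theorem}

We take the definitions from \cite{HN} but assume none of its results. Like that
paper, we rely on the type $A$ theory of \cite{KS} and on standard facts about
mapping class groups. Several ideas below are due to Heng and Nge: the
isomorphism of algebras, the $2\times2$ matrix in step (1), which occurs within
their cases, and the plan of deducing equivariance from commutativity. What we
add is the global form of the change of basis, the sign argument of step (3),
and their use in Sections \ref{sec:descent} and \ref{sec:hom}.

Rescaling along a path is familiar from string modules \cite{BR}, and step (2)
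is a case of the Noether--Deuring argument. That a grading induces an
orientation is standard for graded Lagrangians \cite{Sei}. The principle that a
symmetric curve gives two objects on the quotient appears for skew-gentle
algebras in \cite{AB,Ami}, building on \cite{RR}. Folding by means of fusion
categories is studied in \cite{HL,QZ}.

\subsection*{Outline of the paper}
Section \ref{sec:curves} treats the top row of \eqref{square} and introduces the
sign of a curve. Sections \ref{sec:algebras} and \ref{sec:descent} treat the
bottom row. Section \ref{sec:main} completes the proof of Theorem \ref{intro1}.
Section \ref{sec:hom} proves Theorem \ref{intro2} and is not needed for the main
theorem.

\section{Artin Groups and Graded Curves in the Two Discs}\label{sec:curves}

In this section we write the gradings of \cite[\S3d]{KS} and \cite[\S2.4]{HN} in
coordinates, and describe the preimage of a curve in normal form. Throughout,
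$n\ge2$ and
\[
j^\pm=n\pm(j-1)\qquad(1\le j\le n),\qquad\text{so that } 1^+=1^-=n.
\]

\subsection{The double cover}
Let $\DA=\{|z|\le n+1\}$, with marked points $\Delta=\{\pm1,\dots,\pm n\}$. Let
$r(z)=-z$ and $\DB=\DA/r$, with marked points $\Lambda=\{0,\dots,n\}$.
Smoothness and transversality at $0$ are understood in $\DA$. An
\emph{admissible curve} is an embedded arc in the interior that joins two
distinct marked points and meets no others. An \emph{admissible multicurve} is a
disjoint union of such arcs.

Let $b_j\subset\DB$ be the image of $[j-1,j]$. The group $\cA(B_n)$ is the
mapping class group of $(\DB,\Lambda)$ fixing $0$ and the boundary. Its
generator $\sigma_1$ is the full twist about $b_1$, and $\sigma_j$ for $j\ge2$
is the half twist about $b_j$. Up to isotopy, the admissible curves ending at
$0$ form the orbit of $b_1$, and the others form the orbit of $b_2$. We
represent a mapping class by a diffeomorphism of $\DA$ that commutes with $r$
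and is the identity near the boundary. This gives the homomorphism
\[
\Psi:\cA(B_n)\to\cA(A_{2n-1}),\qquad
\sigma_1\mapsto\sigma^A_n,\qquad
\sigma_j\mapsto\sigma^A_{j^+}\sigma^A_{j^-}\quad(j\ge2),
\]
through which $\cA(B_n)$ acts on all type $A$ objects.

\subsection{Bigraded and trigraded curves}
Put $p(z)=\prod_{k=1}^n(k^2-z^2)$ and
\[
\fD=\{(z,\phi,\psi)\in(\DA\setminus\Delta)\times\R^2:\
p(z)\in e^{2\pi i\psi}\,\R_{>0}\}.
\]
To a point of $\fD$ we attach the tangent vector $u=e^{\pi i(\phi+2\psi)}$ at
$z$. Taking the line $\R u$ makes $\fD$ a connected covering of the
projectivised tangent bundle of $\DA\setminus\Delta$, whose deck group $\Z^2$
translates $(\phi,\psi)$. A positive loop about a marked point, with constant
line, has monodromy $(-2,1)$. A positive half-turn of the line has monodromy
$(1,0)$. So this is the covering used in \cite{KS}. A \emph{bigrading} of a
curve is a continuous lift of its tangent lines to $\fD$.

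Since $p$ is even, $r$ lifts to the involution
$\hat r(z,\phi,\psi)=(-z,\phi,\psi)$. The part of $\fD$ with $z\ne0$ therefore
covers the projectivised tangent bundle of $\DB\setminus\Lambda$, with deck
group $\Z^2\times\Z/2$. We write $\chi$ for this action, so that
$\chi(0,0,1)=\hat r$. This is the covering that defines \emph{trigradings} in
\cite{HN}. A trigraded curve $\check c$ thus consists of one of the two lifts
$\hat c\subset\DA$ of $c$ together with a bigrading of $\hat c$, and
\[
\m\check c=\hat c\cup\hat r\hat c .
\]
This is a pair of disjoint arcs if $0\notin c$. If $c$ ends at $0$ it is a
single arc, and the gradings of its halves match because $\hat r$ is the
identity over $z=0$.

A diffeomorphism $f$ of $(\DA,\Delta)$ that is the identity near the boundary
acts on tangent lines. This action has a unique lift $\check f$ to $\fD$ that is
the identity near the boundary, and $\check f$ commutes with $\Z^2$
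\cite[\S3d]{KS}. These lifts define the actions of both Artin groups on graded
curves.

\begin{lemma}\label{m}
The map $\m$ is $\cA(B_n)$-equivariant.
\end{lemma}

\begin{proof}
If $f$ commutes with $r$, then $\hat r\check f\hat r=\check f$ by uniqueness.
Hence $\check f(\hat c\cup\hat r\hat c)=\check f\hat c\cup\hat r\check f\hat c$.
\end{proof}

The vectors $u$ orient every bigraded curve. If $c$ ends at $0$, set
$\epsilon(\check c)=1$ when $\hat c$ is oriented away from $0$, and
$\epsilon(\check c)=-1$ otherwise.

\begin{lemma}\label{sign}
The sign $\epsilon$ is invariant under isotopy and under $\cA(B_n)$. The deck
transformation $\chi(s_1,s_2,s_3)$ multiplies it by $(-1)^{s_1+s_3}$.
\end{lemma}

\begin{proof}
Isotopy invariance holds by continuity. The lift $\check f$ replaces $u$ by a
nonzero real multiple of $Df(u)$. The multiple is positive near the boundary,
hence everywhere, so $\check f$ respects the orientations. Finally,
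$\chi(s_1,s_2,0)$ multiplies $u$ by $(-1)^{s_1}$, while $\hat r$ keeps $u$ and
negates $z$.
\end{proof}

\subsection{Normal forms and their lifts}
Suppose two graded curves meet transversally at a point. Carry the graded
tangent line of the first clockwise along a small circle about that point,
keeping it transverse to the circle, to the tangent line of the next branch of
the second. The \emph{local index} $\mu$ is the deck transformation taking the
result to the grading of the second curve. At an unmarked point of $\DA$, where
the gradings are $(\phi_0,\psi_0)$ and $(\phi_1,\psi_1)$, this gives
\begin{equation}\label{index}
\mu=(\lceil\phi_1-\phi_0\rceil,\ \psi_1-\psi_0).
\end{equation}
For trigraded curves, $(\mu_1,\mu_2)$ is the local index of $\m\check c_0$ and
$\m\check c_1$ at any preimage of the point. Away from $0$, we have $\mu_3=0$
exactly when $\hat c_0$ and $\hat c_1$ pass through the same preimage.

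Let $d_j$ be the image of the vertical line $\operatorname{Re}z=j-\frac12$, for
$1\le j\le n$. These curves cut $\DB$ into regions $D_0,\dots,D_n$ with
$j\in D_j$. Lift $b_j$ and $d_j$ to the right half-plane, and grade them so that
at $z=j-\frac12$ we have $(\phi,\psi)=(0,\frac{1-j}2)$ and
$(\frac12,\frac{1-j}2)$ respectively. These choices reproduce the local indices
of \cite[\S2.6]{HN}, and $\epsilon(\check b_1)=1$. The bigraded vertical curves
in $\DA$ are $\theta_{j^+}=\hat d_j$ for $j\ge1$ and
$\theta_{j^-}=\hat r\hat d_j$ for $j\ge2$.

An admissible curve is in \emph{normal form} if it is transverse to the vertical
curves and bounds with them no bigon free of marked points. Every isotopy class
has such a representative. Its \emph{crossings} are its intersections with the
vertical curves, and its \emph{essential segments} are the subarcs between
consecutive crossings. For a crossing $x\in d_j$, put $x_0=j$ and let
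$(x_1,x_2,x_3)$ be the local index of $\check d_j,\check c$ at $x$. An essential
segment in $D_j$ with $j\ge1$ passes over $j$, passes under it, or turns back
around it. We write it $x\to y$ if it runs clockwise about $j$ from $x$ to $y$.
The same notation applies in $\DA$, without the third index.

An essential segment in $D_0$ joins two crossings on $d_1$, which we call
\emph{paired} and denote $x,x'$. There is one unpaired crossing on $d_1$ if $c$
ends at $0$, and none otherwise. We arrange that the preimage of $c\cap D_0$
consists of horizontal strands across the strip
$|\operatorname{Re}z|\le\frac12$.

For a crossing $x$ of $c$, let $x^+$ be its preimage in the right half-plane. If
$x_0\ge2$, let $x^-$ be its other preimage. If $x_0=1$, let $x^-$ be the point
where the strand through the other preimage meets $\theta_n$. Thus, for $x_0=1$,
\begin{equation}\label{identify}
x^-=(x')^+\ \text{ if $x$ is paired},\qquad x^-=x^+\ \text{ if it is not}.
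\end{equation}

\begin{lemma}\label{normal}
Let $\check c$ be a trigraded admissible curve in normal form.
\begin{enumerate}
\item If $x\to y$, then $y_1=x_1+1$ and $y_3=x_3$. Moreover $y_2=x_2$ if
$y_0=x_0+1$, and $y_2=x_2-1$ otherwise.
\item The local indices of paired crossings differ by $(0,0,1)$. An unpaired
crossing $x$ on $d_1$ satisfies $(-1)^{x_1+x_3}=\epsilon(\check c)$.
\item The multicurve $\m\check c$ is in normal form. Its crossings are the
points $x^\pm\in\theta_{x_0^\pm}$, with local index $(x_1,x_2)$ and no
coincidences besides \eqref{identify}. Its essential segments are $x^+\to y^+$
and $x^-\to y^-$, for the segments $x\to y$ of $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The lift of the segment stays in one half-plane, so $y_3=x_3$. Slide its
ends along the vertical curves to the real axis, with horizontal tangents. This
does not change the indices. Along the segment, $\phi$ now increases by $1$,
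while $\psi$ decreases by $\frac12$ if $x_0\ne y_0$ and by $1$ if $x_0=y_0$.
Apply \eqref{index}.

(2) On the strip, $p$ has a continuous even argument $2\pi\omega(z)$ with
$\omega(0)=0$. Both $\hat d_1$ and $\hat r\hat d_1$ have grading
$(\frac12-2\omega,\omega)$. A horizontal strand has grading
$(s_1-2\omega,s_2+\omega)$ for constant integers $s_1,s_2$. Its index at either
end is therefore $(s_1,s_2)$, and $u=(-1)^{s_1}$ along it. The third index is
$0$ where $\hat c$ meets the right edge of the strip, and $1$ where it meets the
left edge. Both claims follow.

(3) Each segment $x\to y$ has a right and a left lift, and a left lift that
reaches the strip continues along a strand to $\theta_n$. These are all the
essential segments. Each runs clockwise about a marked point, since $r$
preserves orientation, so none bounds an empty bigon. The indices agree by
$\hat r$-symmetry and the computation in (2).
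\end{proof}

\section{Zigzag Algebras of Type $A_{2n-1}$ and Type $B_n$}\label{sec:algebras}

In this section we state the type $A$ results that we use, and identify the
complexification of the type $B$ algebra. Paths are composed from left to right.
The cohomological, internal and $\Z/2$ shifts are written $[1]$, $\{1\}$ and
$\sh1$. We call the $\Z/2$-degree the \emph{parity}.

\subsection{Type $A$}
The algebra $\Aa=\Aa_{2n-1}$ is the complex path algebra on the vertices
$1,\dots,2n-1$, with arrows $(k|l)$ for $|k-l|=1$, modulo the relations
\begin{equation}\label{zigzag}
(k|k+1|k)=(k|k-1|k),\qquad (k-1|k|k+1)=0=(k+1|k|k-1)
\end{equation}
at every vertex $k$ with two neighbours. Arrows pointing towards $n$ have degree
$1$, and the others have degree $0$. The idempotents $e_k$, the arrows and the
elements $X_k=(k|k\pm1|k)$ form a basis, so $\dim\Aa=8n-6$. Put $P^A_k=\Aa e_k$
and $\cU_k=\Aa e_k\otimes_\C e_k\Aa$, and let
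\[
\cR_k=(\cU_k\to\Aa),\qquad \cR_k'=(\Aa\to\cU_k\{-1\}),
\]
with $\Aa$ in cohomological degree $0$. The first map is multiplication. The
second is the bimodule map sending $1$ to
\begin{equation}\label{gamma}
\gamma^A_k=X_k\otimes e_k+e_k\otimes X_k+\sum_{|l-k|=1}(l|k)\otimes(k|l).
\end{equation}

For a segment $x\to y$ in either disc, let $a_{xy}$ be the arrow $(x_0|y_0)$ if
$x_0\ne y_0$, and $X_{x_0}$ otherwise. The complex $L_A(\ddot c)$ of a bigraded
admissible multicurve in normal form has a summand
$P^A_{\xi_0}[-\xi_1]\{\xi_2\}$, with generator $g_\xi$, for each crossing $\xi$.
Its differential is
\begin{equation}\label{LA}
\partial g_\xi=\sum_{\xi\to\eta}a_{\xi\eta}\,g_\eta .
\end{equation}

\begin{theorem}[Khovanov--Seidel]\label{KS}\leavevmode
\begin{enumerate}
\item In the homotopy category of graded bimodules, $\cR_k'$ is inverse to
$\cR_k$, and the $\cR_k$ satisfy the braid relations. So $\cA(A_{2n-1})$ acts
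weakly on $\cK_A$ by $\sigma_k^A=\cR_k\otimes_\Aa-$
\textup{\cite[Proposition 2.4, Theorem 2.5]{KS}}.
\item $L_A(\ddot c)$ is a complex whose isomorphism class depends only on the
isotopy class of $\ddot c$, and $L_A(\sigma\ddot c)\cong\sigma L_A(\ddot c)$ in
$\cK_A$ for every braid $\sigma$ \textup{\cite[\S4a, Theorem 4.3]{KS}}.
\end{enumerate}
\end{theorem}

\begin{remark}\label{conventions}
The ring in \cite{KS} is defined over $\Z$, has an extra vertex $0$, and gives
degree $1$ to all arrows $(k+1|k)$. To obtain the form above, tensor with $\C$
and truncate by $1-e_0$; arcs between marked points have no crossings of index
$0$. Then, for $k<n$, shift the internal grading of $P_k^A$ and the
$\psi$-coordinate of $\theta_k$ together, by $n-k$. Multicurves are handled by
direct sums.
\end{remark}

\subsection{Type $B$}
\begin{definition}[{\cite[\S3.2]{HN}}]
The algebra $\Ba=\Ba_n$ is the real path algebra on the vertices $1,\dots,n$,
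with arrows $(j|k)$ for $|j-k|=1$ and loops $\iota_j$ at the vertices $j\ge2$,
modulo \eqref{zigzag} and
\begin{gather*}
\iota_j^2=-e_j,\qquad \iota_j(j|k)=(j|k)\iota_k\qquad(j,k\ge2),\\
(1|2)\iota_2(2|1)=0,\qquad \iota_2X_2=X_2\iota_2 .
\end{gather*}
Here again $X_j=(j|j\pm1|j)$. The arrows $(j+1|j)$ have degree $1$, and the
other generators have degree $0$. The loops, written $ie_j$ in \cite{HN}, are
the only odd generators. We put $P_j=\Ba e_j$.
\end{definition}

\begin{proposition}\label{algebras}
There is an isomorphism of graded algebras $\C\otimes_\R\Ba\to\Aa$ with
\begin{gather*}
e_1\mapsto e_n,\qquad (j|k)\mapsto(j^+|k^+)+(j^-|k^-),\\
e_j\mapsto e_{j^+}+e_{j^-},\qquad
\iota_j\mapsto i(e_{j^+}-e_{j^-})\qquad(j\ge2).
\end{gather*}
\end{proposition}

\begin{proof}
The relations hold in $\Aa$ by substitution, with $X_1\mapsto2X_n$ and
$X_j\mapsto X_{j^+}+X_{j^-}$ for $j\ge2$. The image contains every $e_k$, hence
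every arrow. It remains to show that $\dim_\R\Ba\le8n-6$.

From $(1|2)X_2\iota_2=(1|2)\iota_2X_2=0$ we get $(1|2)X_2=0$, and likewise
$X_2(2|1)=0$. Together with \eqref{zigzag}, this kills every path consisting of
three arrows. Loops slide across $(2|1|2)$ and across arrows avoiding $1$, so
all loops in a path can be moved to an endpoint other than $1$, if there is one.
A path with three arrows always has such an endpoint, so it vanishes even with
loops inserted. Hence $\Ba$ is spanned by $e_1$, $X_1$, and the $4(n-1)$
elements $e_j$, $X_j$, $(j-1|j)$, $(j|j-1)$ for $j\ge2$, each of the latter
taken with or without one loop.
\end{proof}

We identify $\C\otimes_\R\Ba$ with $\Aa$. Let $F$ be the functor that forgets
parity and applies $\C\otimes_\R-$, on modules and on bimodules. On modules it
is $\Aa\otimes_\Ba-$, and $F(M\otimes_\Ba N)\cong FM\otimes_\Aa FN$ naturally.

\section{Descending the Categorical Action}\label{sec:descent}

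In this section we show that $F$ loses at most a parity shift on the complexes
that concern us, and we give an invariant that detects the shift. The action of
$\cA(B_n)$ then follows from Theorem \ref{KS}(1).

\subsection{Descent up to parity}
Let $C,D$ be bounded complexes of finite-dimensional bigraded $\Ba$-modules, or
of bimodules. Chain maps and homotopies from $FC$ to $FD$ split into real and
imaginary parts, and into even and odd parts. So in the homotopy categories
\begin{equation}\label{hom}
\Hom(FC,FD)=\C\otimes_\R\bigl(\Hom(C,D)\oplus\Hom(C,D\sh1)\bigr).
\end{equation}

\begin{lemma}\label{descent}
If $\End(C)=\R$ and $FC\cong FD$, then $D\cong C$ or $D\cong C\sh1$.
\end{lemma}

\begin{proof}
Expand an isomorphism $FC\to FD$ and its inverse by \eqref{hom}. Their composite
is even and nonzero, so for some $s$ there are $f:C\to D\sh s$ and
$g:D\sh s\to C$ with $gf\ne0$. Rescale so that $gf=1$. Then $Ff$ is a
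left-invertible morphism between isomorphic objects whose endomorphism algebras
are finite-dimensional, so it is invertible. Thus $F(fg)=1$, and $fg=1$ by
\eqref{hom}.
\end{proof}

The lemma applies to each module $P_j$, because the even degree-zero part of
$e_j\Ba e_j$ is $\R e_j$. It also applies to the bimodule $\Ba$. Indeed, an even
central element of degree zero has the form $\sum t_je_j$, and commuting with
the arrows forces the $t_j$ to be equal.

\subsection{The generators}
Put $\K_1=\R e_1$ and $\K_j=\R e_j+\R\iota_j$ for $j\ge2$, and let
$U_j=\Ba e_j\otimes_{\K_j}e_j\Ba$. Define $\gamma_j\in U_j$ by the formula
\eqref{gamma}, adding the term $-\iota_2(2|1)\otimes(1|2)\iota_2$ when $j=1$.
Since $\C\otimes_\R\K_j=\C e_{j^+}\oplus\C e_{j^-}$ for $j\ge2$, substitution
gives
\[
FU_1=\cU_n,\quad \gamma_1=2\gamma_n^A;\qquad
FU_j=\cU_{j^+}\oplus\cU_{j^-},\quad
\gamma_j=\gamma^A_{j^+}+\gamma^A_{j^-}\quad(j\ge2).
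\]
In particular $1\mapsto\gamma_j$ is a bimodule map. As in type $A$ we obtain
complexes $R_j=(U_j\to\Ba)$ and $R_j'=(\Ba\to U_j\{-1\})$. Following \cite{HN},
we assign to $\sigma_j$ and $\sigma_j^{-1}$ the complexes
\[
S_1=R_1\sh1,\quad S_1'=R_1'\sh1,\qquad S_j=R_j,\quad S_j'=R_j'\quad(j\ge2).
\]
As $e_{j^+}\Aa e_{j^-}=0$ for $j\ge2$, we have
\begin{equation}\label{FS}
FS_1\cong\cR_n,\qquad FS_j\cong\cR_{j^+}\otimes_\Aa\cR_{j^-}\quad(j\ge2),
\end{equation}
and likewise with primes.

For a finite-dimensional complex $C$ of bigraded real vector spaces, let
$C^k_{d,s}$ be its part of cohomological degree $k$, internal degree $d$ and
parity $s$. The signed Euler characteristic
\[
\sdim_qC=\sum_{k,d,s}(-1)^{k+s}q^d\dim C^k_{d,s}
\]
is a homotopy invariant, and $\sh1$ changes its sign. We write $\sdim_1$ for its
value at $q=1$.

\begin{lemma}\label{euler}
Let $C\in\cK_B$ and $j\ge2$.
\begin{enumerate}
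\item We have $P_j\cong P_j\sh1$ and $\sdim_qP_j=0$. Also
$\sdim_qC=\sdim_qe_1C$, and in particular $\sdim_qP_1=1+q$.
\item Tensoring with $S_1$ or $S_1'$ multiplies $\sdim_qC$ by $q$ or $q^{-1}$
respectively. Tensoring with $S_j$ or $S_j'$ preserves it.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $\iota_j$ is an odd bijection, on the right of $P_j$ and on
the left of $e_jC$. Since $e_1P_1$ has basis $e_1,X_1$, this gives (1). The
terms of $U_j\otimes_\Ba C$ are sums of shifts of $P_j$, so they contribute $0$.
The complex $U_1\otimes_\Ba C=P_1\otimes_\R e_1C$ contributes
$(1+q)\sdim_qC$. So $R_1$ and $R_1'$ act by the factors $1-(1+q)=-q$ and
$1-q^{-1}(1+q)=-q^{-1}$, and $\sh1$ removes the signs.
\end{proof}

\begin{theorem}\label{action}
Tensoring with the $S_j$ and $S_j'$ defines a weak action of $\cA(B_n)$ on
$\cK_B$ that preserves $\sdim_1$. The functor $F:\cK_B\to\cK_A$ is equivariant.
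\end{theorem}

\begin{proof}
Take a word in the $\sigma_j^{\pm1}$ that represents the identity, and let $S$
be the corresponding tensor product. By \eqref{FS} and Theorem \ref{KS}(1),
$FS\cong\Aa$. By Lemma \ref{descent}, $S\cong\Ba\sh s$ for some $s$. Each factor
of $S$ preserves $\sdim_1$ by Lemma \ref{euler}, so
$2=\sdim_1(S\otimes_\Ba P_1)=(-1)^s\,2$. Hence $S\cong\Ba$. This proves both
invertibility and the braid relations. Equivariance follows from \eqref{FS},
since $F$ respects tensor products.
\end{proof}

\section{Main Theorem}\label{sec:main}

\begin{theorem}\label{main}
The square \eqref{square} commutes up to isomorphism, and $\m$, $L_A$, $F$ and
$L_B$ are $\cA(B_n)$-equivariant.
\end{theorem}

Equivariance of the first three maps is given by Lemma \ref{m}, Theorem
\ref{KS}(2) and Theorem \ref{action}. After recalling $L_B$, we prove
commutativity in Proposition \ref{commutes} and the equivariance of $L_B$ in
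Proposition \ref{equivariant}.

\subsection{The complex of a trigraded curve}
Let $\check c$ be in normal form. Then $L_B(\check c)$ has a summand
$P_{x_0}[-x_1]\{x_2\}\sh{x_3}$, with generator $h_x$, for each crossing $x$. Its
differential is $\partial=\sum_{x\to y}\partial_{xy}$, where $\partial_{xy}$ is
given by the following table and vanishes on all other generators:
\[
\begin{array}{l|ll}
x_0,y_0\ge2 & h_x\mapsto a_{xy}h_y & \\
x_0=2,\ y_0=1 & h_x\mapsto(2|1)h_y-\iota_2(2|1)h_{y'} & \\
x_0=1,\ y_0=2 & h_x\mapsto(1|2)h_y & h_{x'}\mapsto(1|2)\iota_2h_y\\
x_0=y_0=1 & h_x\mapsto X_1h_y & h_{x'}\mapsto X_1h_{y'}
\end{array}
\]
For an unpaired crossing, the missing primed generator is read as $0$ and any
assignment to it is omitted. This is the differential of \cite[\S5.2]{HN}, with
its modification rules written out. It has the correct degrees by Lemma
\ref{normal}(1) and (2). Directly from the definition,
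\begin{equation}\label{shift}
L_B(\check b_j)=P_j,\qquad
L_B(\chi(s_1,s_2,s_3)\check c)\cong L_B(\check c)[-s_1]\{s_2\}\sh{s_3}.
\end{equation}

\subsection{Commutativity}
\begin{proposition}\label{commutes}
We have $\partial^2=0$, and $FL_B(\check c)\cong L_A(\m\check c)$ as complexes
of graded $\Aa$-modules.
\end{proposition}

\begin{proof}
In $FL_B(\check c)$ put
\begin{equation}\label{basis}
v_x^\pm=\begin{cases}
e_{x_0^\pm}\,h_x,& x_0\ge2,\\
h_x\mp i\,h_{x'},& x_0=1.
\end{cases}
\end{equation}
For $x_0=1$ we have $v_x^-=i\,v_{x'}^+$ if $x$ is paired, and $v_x^-=v_x^+$ if
it is not. Comparing with \eqref{identify}, we see that the line $\C v_x^\pm$
depends only on the crossing $\xi=x^\pm$ of $\m\check c$. Choose a nonzero
vector $w_\xi$ on this line. The substitution \eqref{basis} is invertible, so
Lemma \ref{normal}(3) gives
\[
FL_B(\check c)=\bigoplus_\xi\Aa w_\xi,\qquad
\Aa w_\xi\cong P^A_{\xi_0}[-\xi_1]\{\xi_2\}.
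\]

Fix a segment $x\to y$. The map $\partial_{xy}$ vanishes on all summands except
those of $x^+$ and $x^-$. In $\Aa$ we have $e_{2^\pm}\iota_2=\pm i\,e_{2^\pm}$,
$e_2\mp i\iota_2=2e_{2^\pm}$ and $X_1=2X_n$. So if $x^+\ne x^-$, the four rows
of the table give
\[
\partial_{xy}v_x^\pm=\left\{
\begin{array}{lll}
e_{x_0^\pm}a_{xy}h_y&=a_{x^\pm y^\pm}\,v_y^\pm,&\quad x_0,y_0\ge2,\\[2pt]
(2^\pm|n)(h_y\mp ih_{y'})&=(2^\pm|n)\,v_y^\pm,&\quad x_0=2,\ y_0=1,\\[2pt]
(1|2)(e_2\mp i\iota_2)h_y&=2\,(n|2^\pm)\,v_y^\pm,&\quad x_0=1,\ y_0=2,\\[2pt]
X_1(h_y\mp ih_{y'})&=2X_n\,v_y^\pm,&\quad x_0=y_0=1.
\end{array}\right.
\]
If $x^+=x^-$, then $v_x^\pm=h_x$, and $\partial_{xy}h_x$ equals
$(n|2^+)v_y^++(n|2^-)v_y^-$ for $y_0=2$ and $X_nv_y^++X_nv_y^-$ for $y_0=1$.

In every case $\partial_{xy}$ has exactly two entries. They are nonzero
multiples of the entries of \eqref{LA} for $x^+\to y^+$ and $x^-\to y^-$. By
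Lemma \ref{normal}(3) we conclude that
\[
\partial w_\xi=\sum_{\xi\to\eta}t_{\xi\eta}\,a_{\xi\eta}\,w_\eta,
\qquad t_{\xi\eta}\in\C^\times .
\]
Now walk along each arc of $\m\check c$ from one end to the other. Each
essential segment leads to a crossing not yet visited, and we rescale the
generator there to make the coefficient $t$ of that segment equal to $1$.
Afterwards $w_\xi\mapsto g_\xi$ is an isomorphism that carries $\partial$ to
\eqref{LA}. In particular $\partial^2=0$.
\end{proof}

\subsection{Equivariance}
If $c$ ends at $0$, then
\begin{equation}\label{key}
\sdim_1L_B(\check c)=2\,\epsilon(\check c).
\end{equation}
Indeed, by Lemmas \ref{euler}(1) and \ref{normal}(2), the crossings with
$x_0\ge2$ contribute $0$, paired crossings cancel, and the unpaired crossing
contributes $2(-1)^{x_1+x_3}$.

\begin{proposition}\label{equivariant}
For every $\sigma\in\cA(B_n)$ and every trigraded admissible curve $\check c$,
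we have $L_B(\sigma\check c)\cong\sigma L_B(\check c)$ in $\cK_B$.
\end{proposition}

\begin{proof}
First let $\check c=\check b_j$. Take any normal form of $\sigma\check b_j$ and
put $D=\sigma^{-1}L_B(\sigma\check b_j)$. Proposition \ref{commutes} and the
equivariance of $F$, $L_A$ and $\m$ give
\[
FD\cong\Psi(\sigma)^{-1}L_A(\m\sigma\check b_j)\cong L_A(\m\check b_j)\cong FP_j.
\]
So $D\cong P_j\sh s$ by Lemma \ref{descent}. If $j\ge2$, this is isomorphic to
$P_j$. If $j=1$, then Theorem \ref{action}, equation \eqref{key} and Lemma
\ref{sign} give
\[
(-1)^s\,2=\sdim_1D=\sdim_1L_B(\sigma\check b_1)
=2\,\epsilon(\sigma\check b_1)=2,
\]
so $s=0$. Thus $L_B(\sigma\check b_j)\cong\sigma P_j$ for all $\sigma$ and $j$.

A general $\check c$ is isotopic to $\chi(s_1,s_2,s_3)\tau\check b_j$ for some
$\tau$ and $j$. By \eqref{shift}, both $L_B(\sigma\check c)$ and
$\sigma L_B(\check c)$ are then isomorphic to
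$\sigma\tau P_j[-s_1]\{s_2\}\sh{s_3}$.
\end{proof}

Since the normal forms were arbitrary, this also shows that $L_B$ is well
defined on isotopy classes. Theorems \ref{main} and \ref{intro1} are proved.

\section{Faithfulness and Trigraded Intersection Numbers}\label{sec:hom}

In this section we deduce Theorem \ref{intro2} from the main theorem.

\subsection{Faithfulness}
\begin{theorem}\label{faithful}
If $\sigma\in\cA(B_n)$ satisfies $\sigma P_j\cong P_j$ for all $j$, then
$\sigma=1$.
\end{theorem}

\begin{proof}
The differential of $L_B(\check c)$ vanishes modulo the ideal generated by the
arrows $(j|k)$. So the homotopy type of $L_B(\check c)$ determines the number of
crossings on each $d_k$. As $L_B(\sigma\check b_j)\cong P_j$, the curve
$\sigma b_j$ has a single crossing, on $d_j$, and is therefore isotopic to
$b_j$. Since $\sigma$ fixes $0$, it then fixes every marked point. By the
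Alexander method \cite[\S2.3]{FM}, it has a representative that fixes
$b_1\cup\dots\cup b_n$ pointwise. The complement is an annulus, so $\sigma$ is a
power $(\sigma_1\cdots\sigma_n)^{nk}$ of the boundary twist. Lemma \ref{euler}
gives $\sdim_q\sigma P_1=q^{nk}(1+q)$, whence $k=0$.
\end{proof}

\subsection{Intersection numbers}
Two transverse curves are in \emph{minimal position} if every bigon between them
with no marked point inside has both corners marked. Write
$q^\mu=\prod_kq_k^{\mu_k}$. For graded curves in minimal position, the
intersection numbers of \cite[\S3d]{KS} and \cite[\S2.5]{HN} are the sums of
$q^{\mu(z)}$ over the common points $z$, with the following weights:
\[
\begin{array}{l|ccc}
 & z\text{ unmarked} & z\ne0\text{ marked} & z=0\in\DB\\ \hline
I^{bigr} & 1+q_1^{-1}q_2 & 1 & \\
I^{trigr} & (1+q_3)(1+q_1^{-1}q_2) & 1+q_3 & 1+q_1^{-1}q_2q_3
\end{array}
\]
Here $q_3^2=1$. There is one \emph{exceptional case}: if $c_0$ ends at $0$ and
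$\check c_1$ is isotopic to $\chi(s)\check c_0$, then
$I^{trigr}(\check c_0,\check c_1)=q^s(1+q_2)$. For $C,D\in\cK_B$ put
\[
\fP(C,D)=\sum_{s\in\Z^2\times\Z/2}q^s\dim_\R\Hom(C,D[s_1]\{-s_2\}\sh{s_3}).
\]
Define $\fP$ on $\cK_A$ in the same way, with complex dimensions and without
$s_3$. By \cite[Proposition 4.9]{KS}, read as in Remark \ref{conventions},
bigraded admissible multicurves satisfy
\begin{equation}\label{KShom}
\fP(L_A(\ddot c_0),L_A(\ddot c_1))=I^{bigr}(\ddot c_0,\ddot c_1).
\end{equation}

\begin{lemma}\label{minimal}
Outside the exceptional case, if $c_0,c_1$ are in minimal position, then so are
their preimages in $\DA$.
\end{lemma}

\begin{proof}
Otherwise choose an innermost bigon $K$ with no point of $\Delta$ inside and at
most one corner in $\Delta$. Its interior is a component of the complement of
the two preimages, and its corners are the only intersection points on its
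sides.

Suppose that $\partial K$ contains two points $\pm w\ne0$. They lie on a common
side, since otherwise both would be intersection points and hence corners. As
$c_0$ and $c_1$ are embedded arcs, that side has $0$ in its interior. It runs
from $0$ to the next intersection point in each direction, so it is
$r$-invariant and the corners are opposite points. The other side must then also
have $0$ in its interior, which is impossible.

So $\partial K$ embeds in $\DB$. In particular $rK\ne K$, so the interiors of
$K$ and $rK$ are disjoint. Thus $K$ maps to a bigon between $c_0$ and $c_1$ with
no marked point inside. Both of its corners must be marked, so one of them is
$0$ and $c_0$ is isotopic to $c_1$. This is the exceptional case.
\end{proof}

\begin{lemma}\label{two}
Suppose that $c$ ends at $0$ and is not isotopic to $b_1$. Then
$\fP(P_1,L_B(\check c))|_{q_3=-1}$ is a sum of two terms of the form
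$\pm q_1^aq_2^b$.
\end{lemma}

\begin{proof}
This polynomial is the graded trace of the parity operator on the cohomology of
$\C\otimes_\R e_1L_B(\check c)=\bigoplus_\xi e_n\Aa w_\xi$, in the notation of
Proposition \ref{commutes}. A basis of this complex consists of $w_\xi$ and
$X_nw_\xi$ for $\xi_0=n$, together with $(n|\xi_0)w_\xi$ for $\xi_0=n\pm1$. Only
segments with an end on $\theta_n$ contribute to the differential. So the
complex splits over the components of
$\m\check c\cap\{|\operatorname{Re}z|\le\frac32\}$. By \eqref{basis}, the parity
operator sends $v_x^\pm$ to $(-1)^{x_3}v_x^\mp$, so it permutes the summands as
$r$ permutes the components. Only the component through $0$ is preserved, and it
suffices to show that its summand has two-dimensional cohomology.

Follow $c$ from $0$. Its first segment in $D_1$ passes the point $1$, say
clockwise. If it returns to $d_1$, it does so below its starting point, and $c$
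re-enters $D_1$ above that starting point. Being embedded, $c$ must then pass
clockwise again, outside the previous turn. This continues until $c$ reaches
$d_2$. The anticlockwise case is the mirror image. Hence the segments of the
central component all point away from $0$, or all point towards it.

Let this component have $N$ crossings on $\theta_n$. With its two ends, the
summand has dimension $2N+2$. In the first case, $\partial$ is injective on the
span of the $N$ vectors $w_\xi$ with $\xi_0=n$ and kills the other basis
vectors. In the second case, its image is spanned by the $N$ vectors
$X_nw_\xi$. Either way it has rank $N$.
\end{proof}

\begin{theorem}\label{intersection}
For all trigraded admissible curves $\check c_0,\check c_1$,
\[
\fP(L_B(\check c_0),L_B(\check c_1))=I^{trigr}(\check c_0,\check c_1).
\]
\end{theorem}

\begin{proof}
Write $\fP$ and $I$ for the two sides. By Proposition \ref{equivariant} and
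\eqref{shift}, $\fP$ is unchanged when the same braid or deck transformation is
applied to both curves. The exceptional case thus reduces to
$\fP(P_1,P_1)=1+q_2$. In the other cases we put the curves in minimal position
and compare the values at $q_3=1$ and $q_3=-1$.

At $q_3=1$, equations \eqref{hom} and \eqref{KShom} and Proposition
\ref{commutes} give $\fP=I^{bigr}(\m\check c_0,\m\check c_1)$. This equals $I$
by Lemma \ref{minimal}, since each common point $z\ne0$ has two preimages, while
$0$ has a single unmarked one.

Let $T(q_1,q_2)$ be the value of $\fP$ at $q_3=-1$. If one of the curves misses
$0$, its complex is a shift of some $\sigma P_2$ and is isomorphic to its own
parity shift. Then $T=0$, and $I$ also vanishes at $q_3=-1$. Otherwise let $\mu$
be the local index at $0$. We must show that
\[
T=(-1)^{\mu_3}q_1^{\mu_1}q_2^{\mu_2}(1-q_1^{-1}q_2).
\]
The case $q_3=1$ shows that
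$T\equiv q_1^{\mu_1}q_2^{\mu_2}(1+q_1^{-1}q_2)$ modulo $2$. Moving $\check c_0$
to $\check b_1$ and applying Lemma \ref{two}, we get
$T=q_1^{\mu_1}q_2^{\mu_2}(\alpha+\beta q_1^{-1}q_2)$ with
$\alpha,\beta\in\{\pm1\}$. The same move preserves
$\epsilon(\check c_0)\epsilon(\check c_1)$, so Lemma \ref{euler}(1) and
\eqref{key} give
\[
T(-1,1)=2\,\epsilon(\check c_0)\epsilon(\check c_1)=2(-1)^{\mu_1+\mu_3}.
\]
For the last equality, note that along the path defining $\mu$ the vector $u$
keeps pointing out of the small circle, or keeps pointing into it, and apply
Lemma \ref{sign}. Hence $\alpha=-\beta=(-1)^{\mu_3}$, as required.
\end{proof}

\end{document}
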